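\documentclass[a4paper,reqno,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the Keusch--Steger theorem\\ on the game chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the coloring game, two players build a proper vertex coloring of a graph $G$, one vertex at a time. The first player wants to complete the coloring and the second wants to prevent this. The \emph{game chromatic number} $\chi_g(G)$ is the least number of colors with which the first player can force a win.

Keusch and Steger determined the asymptotic value of $\chi_g(G_{n,p})$ for dense random graphs by proving an upper bound that matches a lower bound of Bohman, Frieze and Sudakov. We give a short, self-contained proof of their theorem. The first player always colors a vertex of smallest weight, for a suitable weighting of the available colors. The analysis consists of one extremal argument and one union bound.
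\end{abstract}

\section{Introduction}\label{sec:intro}

Two players, Maker and Breaker, are given an uncolored graph $G$ and a palette of $k$ colors. They move alternately, starting with Maker. A move gives an uncolored vertex $v$ a color that is \emph{available} at $v$, which means that no neighbor of $v$ carries it. Breaker wins as soon as some uncolored vertex has no available color. If this never happens, the whole graph gets colored and Maker wins. The least $k$ for which Maker can force a win is the \emph{game chromatic number} $\chi_g(G)$. It lies between $\chi(G)$ and $\Delta(G)+1$.

We are interested in this parameter for the binomial random graph $G_{n,p}$. Fix a constant $0<\eta<1/2$. We always assume that $p=p(n)\le 1-\eta$, and we write $b:=1/(1-p)$. Logarithms without a base are natural. The first bounds are due to Bohman, Frieze and Sudakov.

\begin{thm}[Bohman, Frieze and Sudakov \cite{bfs}]\label{thm:bfs}
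For every $\eps>0$ there is a constant $K$ such that if $np\ge(\log n)^K$, then with high probability
\[
(1-\eps)\frac{n}{\log_b np}\;\le\;\chi_g(G_{n,p})\;\le\;(2+\eps)\frac{n}{\log_b np}.
\]
\end{thm}

Sparser random graphs were treated by Frieze, Haber and Lavrov \cite{fhl}, and random hypergraphs by Chakraborti, Frieze and Hasabnis \cite{cfh}. For dense random graphs, Keusch and Steger removed the factor two from the upper bound.

\begin{thm}[Keusch and Steger \cite{ks}]\label{thm:ks}
If $p\ge e^{-o(\log n)}$, then with high probability
\[
\chi_g(G_{n,p})\;\le\;(1+o(1))\frac{n}{\log_b np}.
\]
\end{thm}

In view of Theorem~\ref{thm:bfs} and the asymptotics of the chromatic number \cite{bollobas,luczak}, this gives $\chi_g(G_{n,p})=(2+o(1))\chi(G_{n,p})$ with high probability in this range.

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:ks}. At no extra cost, the argument yields a somewhat more general statement.

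\begin{thm}\label{thm:main}
If $p\ge n^{-1/2+\eta}$, then with high probability
\[
\chi_g(G_{n,p})\;\le\;(1+o(1))\frac{n}{\log_b (np^2)}.
\]
\end{thm}

For $p\ge e^{-o(\log n)}$ we have $\log(np^2)=(1-o(1))\log np$, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:ks}. For $p=n^{-\theta}$ with fixed $0<\theta<1/3$, it lowers the constant $2$ in Theorem~\ref{thm:bfs} to $(1-\theta)/(1-2\theta)$.

The only earlier proof of Theorem~\ref{thm:ks} that we know of is the original one. There Maker uses two kinds of moves, one to rescue endangered vertices and one to balance the color classes. These are analyzed through two auxiliary games, an algorithm that trims the lists of available colors, several structural lemmas on $G_{n,p}$, and a division of the play into phases. We instead weight each color according to the size of its class. The classes then need not be balanced, and Maker can follow one rule for the entire game.

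Several ingredients come from earlier work. Our rule is a weighted version of the strategy of Bohman, Frieze and Sudakov \cite{bfs}, in which Maker colors a vertex with the fewest available colors. As they do, we look back from the end of the play and count the endangered vertices that Maker has colored. From \cite{ks} we take the view of the endgame as a kind of box game, and the device of a union bound over a few small color classes. Lemma~\ref{l:greedy} is a relative of the logarithmic bounds for greedy play in the box game \cite{ce} and the cup game \cite{ds}. Rescaling the weight of a surviving color so as to preserve its expectation, up to a cutoff, is familiar from Johansson's work on coloring triangle-free graphs; see \cite[Chapter~13]{mr}. Our proof does not invoke any of these results.

Section~\ref{sec:outline} describes Maker's strategy and isolates the one property of the random graph that he needs. Section~\ref{sec:proofs} establishes this property and deduces Theorem~\ref{thm:main}.

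\section{Outline of Proof Strategy}\label{sec:outline}

Let $n^{-1/2+\eta}\le p\le 1-\eta$, fix a constant $0<\eps<1$, and let $n$ be sufficiently large. Put
\[
L:=\big\lfloor(1-\eps)\log_b(np^2)\big\rfloor,\qquad
M:=b^L,\qquad
k:=\Big\lceil\frac{n}{(1-\eps)L}\Big\rceil,\qquad
D:=\frac{\eps k}{\log_2 n}.
\]
We will show that with high probability Maker wins with $k$ colors. Since $p\le\log b\le\log(1/\eta)$, we have $L\to\infty$ and $L\le(\log n)/p$. In particular $D\le k\le n$. Using also $k\ge n/L$ and $M\le(np^2)^{1-\eps}$, we obtain
\begin{equation}\label{eq:param}
\frac{D^2}{kML}\;\ge\;\frac{\eps^2 n}{ML^2(\log_2 n)^2}\;\ge\;\frac{\eps^2(np^2)^{\eps}}{(\log_2 n)^4}\;\gg\;\log n .
\end{equation}

Call a set $C$ of vertices \emph{small} if $|C|\le L$, and \emph{large} otherwise. For a vertex $v\notin C$ define
\[
w(v,C):=
\begin{cases}
b^{|C|} & \text{if $C$ is small and $v$ has no neighbor in $C$,}\\
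0 & \text{if $C$ is small and $v$ has a neighbor in $C$,}\\
1 & \text{if $C$ is large.}
\end{cases}
\]
In $G_{n,p}$ the probability that $v$ has no neighbor in $C$ is $b^{-|C|}$. Hence for every fixed $C$ and $v\notin C$,
\begin{equation}\label{eq:w}
0\le w(v,C)\le M\qquad\text{and}\qquad \E[w(v,C)]=1 .
\end{equation}
The point of the definition is that this expectation does not depend on the size of $C$.

By \emph{time $t$} we mean the position after $t$ moves, counting the moves of both players. Let $C_i^t$ be the set of vertices that have color $i$ at time $t$. The \emph{weight} of a vertex $v$ that is uncolored at time $t$ is
\[
W_t(v):=\sum_{i=1}^k w(v,C_i^t).
\]
Maker's strategy is this:
\begin{itemize}
\item In each move, pick an uncolored vertex of minimum weight and give it any available color.
\end{itemize}

Every vertex starts with weight $k$. If a vertex has no available color, then its weight equals the number of large color classes, which is less than $n/L\le(1-\eps)k$. So it is enough to keep all weights at least $(1-\eps)k$.

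For times $s<t$, we say that a vertex $v$ \emph{drops in $(s,t]$} if there is a time $r$ with $s<r\le t$ at which $v$ is still uncolored and
\[
W_r(v)\le W_s(v)-D .
\]
Our first lemma, which is deterministic, says that Maker keeps the weights high if few vertices drop.

\begin{lem}\label{l:greedy}
Suppose that Maker has followed his strategy up to some time $t<n$, and that for every $s<t$ fewer than $(t-s)/4$ vertices drop in $(s,t]$. Then $W_t(v)\ge(1-\eps)k$ for every vertex $v$ that is uncolored at time $t$.
\end{lem}

\begin{proof}
Let $\mu_r$ be the minimum weight of an uncolored vertex at time $r$. Choose $s\in\{0,\dots,t\}$ so as to maximize
\[
\mu_s-D\log_2(t-s+1).
\]
If $s=t$, then $\mu_t\ge\mu_0-D\log_2(t+1)\ge k-D\log_2 n=(1-\eps)k$, as required.

Suppose that $s<t$, and put $h:=\lceil(t-s)/2\rceil$. Each of the $h$ times $r=t-h+1,\dots,t$ satisfies $2(t-r+1)\le t-s+1$, so the choice of $s$ gives $\mu_r\le\mu_s-D$. A vertex that has minimum weight at such a time $r$ had weight at least $\mu_s$ at time $s$, and therefore drops in $(s,t]$. At no fewer than $\lfloor(h-1)/2\rfloor$ of the first $h-1$ of these times it is Maker's turn, and he colors such a vertex. One more such vertex is still uncolored at time $t$. Thus at least $\lfloor(h-1)/2\rfloor+1\ge h/2\ge(t-s)/4$ distinct vertices drop in $(s,t]$, a contradiction.
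\end{proof}

Our second lemma says that in the random graph few vertices drop, whatever the players do. By a \emph{sequence of moves} we mean any sequence of distinct vertices, each with a color from $\{1,\dots,k\}$. The coloring need not be proper, so this notion does not depend on the edges of the graph. The definitions of color classes, weights and drops apply unchanged to such sequences.

\begin{lem}\label{l:drop}
With high probability $G_{n,p}$ has the following property: for every sequence of moves and all times $s<t$, fewer than $(t-s)/4$ vertices drop in $(s,t]$.
\end{lem}

The reason is that $m$ moves change at most $m$ color classes, and only the small ones among them affect the weights. A union bound over $n^{O(Lm)}$ cases therefore suffices, and each case has probability $\exp(-\Omega(mD^2/(kM)))$. By \eqref{eq:param} this is small enough. We now give the details.

\section{Proofs}\label{sec:proofs}

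\subsection{Proof of Lemma~\ref{l:drop}}

Let $1\le m\le n$ and $u:=\lceil m/4\rceil$. Consider a sequence of moves, two times $s$ and $t=s+m$, a set $U$ of $u$ vertices, and for each $v\in U$ a time $r(v)\in(s,t]$ at which $v$ is uncolored. Let $I$ be the set of colors used in moves $s+1,\dots,t$. All other color classes stay the same during these moves, so
\[
X:=\sum_{v\in U}\big(W_s(v)-W_{r(v)}(v)\big)=\sum_{v\in U}\sum_{i\in I}X_{v,i},
\qquad\text{where}\quad
X_{v,i}:=w(v,C_i^s)-w\big(v,C_i^{r(v)}\big).
\]
If the property in the lemma fails, then $X\ge uD$ for some $m$ and some choice of these data.

We first count the different random variables $X$ that arise for a given $m$. If $C_i^s$ is large, then so is $C_i^{r(v)}$, and $X_{v,i}=0$. As a function of the graph, $X$ is therefore determined by
\begin{itemize}
\item the list of moves $s+1,\dots,t$, for which there are at most $(nk)^m\le n^{2m}$ choices;
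\item for each of the at most $m$ colors $i\in I$, either the small set $C_i^s$ or the mere fact that $C_i^s$ is large, which gives at most $n^{L+1}$ choices per color;
\item the vertices $v\in U$ and the numbers $r(v)-s$, for which there are at most $(nm)^u\le n^{2m}$ choices.
\end{itemize}
So there are at most $n^{(L+5)m}$ such random variables.

Now fix the data. The term $X_{v,i}$ depends only on which of the pairs $\{v,x\}$ with $x\in C_i^{r(v)}$ are edges. No pair belongs to two terms. For two terms with the same vertex $v$, this is because the color classes at time $r(v)$ are disjoint. Two terms with different vertices $v$ and $v'$ could only share the pair $\{v,v'\}$. But if, say, $r(v)\le r(v')$, then $v'$ is uncolored at time $r(v)$, so this pair belongs to no term $X_{v,i}$. Hence $X$ is a sum of at most $uk$ independent terms.

By \eqref{eq:w} we have $\E[X_{v,i}]=0$, $|X_{v,i}|\le M$ and $\E[X_{v,i}^2]\le M\,\E|X_{v,i}|\le 2M$. Put $\lambda:=D/(4kM)$ and note that $\lambda\le 1/M$. As $e^x\le1+x+x^2$ for $|x|\le1$, we get
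\[
\E\big[e^{\lambda X_{v,i}}\big]\le 1+2\lambda^2M\le e^{2\lambda^2M}.
\]
Markov's inequality for $e^{\lambda X}$ now gives
\[
\Pr[X\ge uD]\;\le\;\exp\big(2\lambda^2Muk-\lambda uD\big)\;=\;\exp\Big(-\frac{uD^2}{8kM}\Big)\;\le\; n^{-(L+6)m},
\]
where the last step uses $u\ge m/4$ and \eqref{eq:param}. Altogether, the property fails with probability at most
\[
\sum_{m\ge1}n^{(L+5)m}\cdot n^{-(L+6)m}=\frac1{n-1}=o(1).
\]
This proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Assume that the graph has the property in Lemma~\ref{l:drop}, and let Maker use his strategy with $k$ colors. He can do so as long as every uncolored vertex has an available color. Suppose that this first fails at time $t<n$, at an uncolored vertex $v$. Then $v$ has a neighbor in every color class, so $W_t(v)$ is the number of large classes. Hence
\[
W_t(v)\le\frac{n}{L+1}<(1-\eps)k,
\]
contrary to Lemma~\ref{l:greedy}. So Maker wins, and with high probability
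\[
\chi_g(G_{n,p})\;\le\;k\;=\;\frac{1+o(1)}{(1-\eps)^2}\cdot\frac{n}{\log_b(np^2)}.
\]
Since $\eps>0$ can be taken arbitrarily small, this proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:ks}. \qed

\section{Open Questions}

Bohman, Frieze and Sudakov \cite{bfs} conjectured that with high probability $\chi_g(G_{n,p})=(1+o(1))\,n/\log_b np$ whenever $np\to\infty$. Our argument gives the conjectured upper bound only for $p\ge e^{-o(\log n)}$. The loss occurs in Lemma~\ref{l:drop}, where one move may force us to specify a whole color class of up to $L$ vertices. This accounts for the factor $L$ on the left of \eqref{eq:param}, and thus for $np^2$ in place of $np$ in Theorem~\ref{thm:main}. On the other hand, our strategy makes no use of Maker's freedom to choose the color. It would be interesting to know whether a careful or random choice of colors leads to the conjectured bound for $p=n^{-\theta}$ with fixed $\theta>0$.

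\end{document}
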